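\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\W{{\mathcal{W}^2(\mathbb{T})}}
\def\G{{\mathcal G}}
\def\eps{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essosc}{ess\,osc}

\title{A short proof of convergence for the one dimensional
Cahn-Hilliard equation with degenerate mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delgadino proved that, for well prepared initial data, solutions of the
periodic one dimensional Cahn-Hilliard equation with linear mobility converge
to the Wasserstein gradient flow of the convexified energy as the interface
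parameter $\eps$ vanishes. We give a short proof of this theorem. It rests on
one elementary inequality at fixed $\eps$: on any interval, the convexified
pressure oscillates no more than the capillary pressure does on a slightly
larger interval, up to an error of order $\eps^2$. Of the four structural
hypotheses originally placed on the potential, only one is needed.
\end{abstract}

\section{Introduction}

Let $W:[0,\infty)\to[0,\infty)$ be a potential, not necessarily convex, and let
$\T=\R/\Z$. This note concerns the limit $\eps\to0^+$ of solutions $\nu^\eps$
of the Cahn-Hilliard equation with degenerate mobility
\begin{equation}\label{eq:CH}
\partial_t\nu=\big(\nu\,(W'(\nu)-\eps^2\nu_{xx})_x\big)_x
\quad\mbox{in }(0,\infty)\times\T,\qquad \nu(0)=\nu_i^\eps .
\end{equation}
Delgadino \cite[Theorem 3.1]{D} showed that, if the initial data are well
prepared, then $\nu^\eps$ converges to the solution $\nu_0$ of
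\begin{equation}\label{eq:limit}
\partial_t\nu=\big(\nu\,(W^{**\prime}(\nu))_x\big)_x,\qquad \nu(0)=\nu_i,
\end{equation}
where $W^{**}$ is the convex envelope of $W$. He also obtained convergence of
the energies and of the dissipation rates. We give a simpler proof of all three
statements (see Theorem~\ref{thm:conv}).

Both equations are gradient flows in the Wasserstein space $\W$; for fourth
order equations this point of view goes back to Otto \cite{O}. Like \cite{D}, we
follow the scheme of Sandier and Serfaty \cite{SS,S}. It reduces the problem to
a statement that does not involve time: the slopes of the energies are lower
semicontinuous as $\eps\to0^+$ (see Theorem~\ref{thm:lscgrad}). This is where
the difficulty lies, because densities with bounded slope may oscillate on the
scale $\eps$ among the values at which $W>W^{**}$.

For constant mobility the slope inequality is due to Bellettini, Bertini,
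Mariani and Novaga \cite{BBMN}, who localize these oscillations and describe
them by Young measures. The proof in \cite{D}, the only earlier one we know for
\eqref{eq:CH}, uses their localization lemma where the density is bounded below
and adds a separate argument by contradiction near the vacuum. It then shows
that the stable region of the limit is open, proves $H^1$ bounds on its compact
subsets, identifies the limit of the fluxes there, and finally glues the result
across the unstable region.

We replace all of these steps by one inequality, Theorem~\ref{thm:osc}, whose
proof is a single integration of an ordinary differential equation. Several
ingredients are borrowed. The quantities $G^\eps$ and $\G^\eps$ below come from
\cite{D}. The $L^\infty$ bound by inspection of a maximum point, the use of a
first integral, and the comparison of $W$ with its chords or tangents appear in
\cite{BBMN,D}. Our contribution consists of two choices. We estimate the
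oscillation of the convexified pressure instead of that of the density $\rho$,
so the stable region never has to be located. And we use the integrating factor
$\rho_x/\rho^2$, so we need no bound on the chemical potential
$W'(\rho)-\eps^2\rho_{xx}$, which is the quantity that escapes control near the
vacuum.

Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:result}
states the results. The oscillation inequality is proved in
Section~\ref{sec:osc}, the slope inequality in Section~\ref{sec:lscgrad} and
the convergence theorem in Section~\ref{sec:conv}. The appendices contain only
background. Appendix~\ref{ap:flows} quotes the abstract theory of gradient
flows and applies it to the limit problem. Appendix~\ref{ap:lsc} reproves the
energy inequality that is part of the notion of solution in \cite{D}. Thus no
result of \cite{BBMN} or \cite{D} is assumed.

\subsection{Motivation}

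Consider the pressures
\[
P(y)=yW'(y)-W(y),\qquad P^{**}(y)=yW^{**\prime}(y)-W^{**}(y),
\]
which are called $Q'$ and $Q^{**\prime}$ in \cite{D}. Formally, \eqref{eq:CH}
and \eqref{eq:limit} read
\[
\partial_t\nu=G^\eps(\nu)_{xx},\qquad \partial_t\nu=P^{**}(\nu)_{xx},
\]
where $G^\eps(\rho)=P(\rho)+\frac{\eps^2}{2}\rho_x^2-\eps^2\rho\rho_{xx}$ is the
capillary pressure. The two slopes are weighted norms of $G^\eps(\rho)_x$ and
$P^{**}(\rho)_x$. The functions $G^\eps(\rho)$ and $P^{**}(\rho)$ need not be
close, as $\rho\equiv1$ shows. However, $P^{**}(\rho)$ varies only where
$W(\rho)=W^{**}(\rho)$, and we will see that at such points the two functions
are close. So any variation of $P^{**}(\rho)$ forces almost the same variation
of $G^\eps(\rho)$.

\section{Notation and Assumptions}\label{sec:notation}

We write $\W=(\mathcal P(\T),d_2)$ for the probability measures on $\T$ with
the quadratic Wasserstein distance. This space is compact, and $d_2$ metrizes
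weak convergence. Absolutely continuous measures are identified with their
densities, and functions on $\T$ with periodic functions on $\R$. A curve $\mu$
defined on $[0,\infty)$ belongs to $AC^2_{loc}$ if
$d_2(\mu(s),\mu(t))\le\int_s^t m$ for some $m\in L^2_{loc}([0,\infty))$ and all
$s<t$. The smallest such $m$ is the metric derivative $|\mu'|$.

\subsection{Assumptions on $W$}

Our only assumptions are
\begin{equation}\label{eq:H}
W\in C^2([0,\infty);[0,\infty)),\qquad \lim_{y\to\infty}P(y)=+\infty .
\end{equation}
The second one is (H2) in \cite{D}; hypotheses (H1), (H3) and (H4) of that
paper will not be used.

We call $k\ge0$ a \emph{contact value} if $W(k)=W^{**}(k)$. Recall that $W^{**}$
is of class $C^1$ on $[0,\infty)$, is affine on each component of
$\{W>W^{**}\}$, and has the same tangent as $W$ at each positive contact value.
In particular:
\begin{itemize}
\item $P^{**}$ is continuous and nondecreasing, is constant on each component
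of $\{W>W^{**}\}$, and equals $P$ at contact values;
\item the tangent to $W$ at a positive contact value lies below the whole graph
of $W$.
\end{itemize}

\subsection{Functionals $E^\eps$, $E^{**}$, $\G^\eps$, $|\nabla E^{**}|$}

The energies are
\[
E^\eps[\rho]=\int_\T\frac{\eps^2}{2}\rho_x^2+W(\rho)\,dx,\qquad
E^{**}[\rho]=\int_\T W^{**}(\rho)\,dx,
\]
with $E^\eps=+\infty$ outside $H^1(\T)$. If a measure has a singular part
$\mu^s\neq0$, we add the usual term $W^{**\prime}(\infty)\mu^s(\T)$ to $E^{**}$.
This term is infinite unless $W$ grows linearly (see also
Remark~\ref{rem:linear}). Then $E^{**}$ is lower semicontinuous on $\W$
\cite[Proposition 7.7]{Sa}, and $E^{**}\le E^\eps$.

For a bounded probability density $\rho$ and a distribution $f$ on $\T$, set
\[
N_\rho(f)=\min\{\|g\|_2:\ g\in L^2(\T),\ f_x=\sqrt\rho\,g\},
\qquad \min\varnothing=+\infty .
\]
By the Riesz representation theorem, for $0\le L<\infty$,
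\begin{equation}\label{eq:dual}
N_\rho(f)\le L\iff
|\langle f,\phi_x\rangle|\le L\|\phi\|_{L^2(\rho)}
\quad\mbox{for all }\phi\in C^\infty(\T).
\end{equation}
For $\rho\in H^1(\T)$ the capillary pressure is the distribution
\begin{equation}\label{eq:G}
G^\eps(\rho)=P(\rho)+\frac{3\eps^2}{2}\rho_x^2-\eps^2(\rho\rho_x)_x .
\end{equation}
The slopes are
\[
\G^\eps(\rho)=N_\rho(G^\eps(\rho))\quad(\rho\in H^1),\qquad
|\nabla E^{**}|(\rho)=N_\rho(P^{**}(\rho))\quad(\rho\in L^\infty),
\]
and they are $+\infty$ elsewhere. These are the slopes of \cite{D}. There
$|\nabla E^{**}|^2$ is written as $\int\rho\,|W^{**\prime}(\rho)_x|^2$, with
$\rho\,W^{**\prime}(\rho)_x=P^{**}(\rho)_x$, and is finite only if
$P^{**}(\rho)\in W^{1,1}$, which forces $\rho$ to be bounded.

\subsection{Existence of $\nu^\eps$ and $\nu_0$}

We use only the following properties of solutions of \eqref{eq:CH}.

\begin{definition}\label{def:sol}
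Let $E^\eps[\nu_i^\eps]<\infty$. A curve $\nu^\eps\in AC^2_{loc}$ with
$\nu^\eps(0)=\nu_i^\eps$ is \emph{dissipative} if $\nu^\eps(t)\in C^1(\T)$ for
almost every $t$ and
\begin{equation}\label{eq:EDIeps}
E^\eps[\nu^\eps(t)]+\frac12\int_0^t\G^\eps(\nu^\eps)^2\,ds
+\frac12\int_0^t|\nu^{\eps\prime}|^2\,ds\le E^\eps[\nu_i^\eps]
\qquad\forall t\ge0 .
\end{equation}
\end{definition}

Since $H^2(\T)\subset C^1(\T)$, these properties are among those that specify
the solutions in \cite[Proposition 2.6]{D}. Those solutions are constructed,
following Lisini, Matthes and Savar\'e \cite{LMS}, as limits of the minimizing
movement scheme. For completeness we prove the following in
Appendix~\ref{ap:lsc}.

\begin{proposition}\label{prop:exist}
If $E^\eps[\nu_i^\eps]<\infty$, then the minimizing movement scheme for $E^\eps$
in $\W$ starting at $\nu_i^\eps$ has limit curves, and all of them are
dissipative.
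\end{proposition}

If $E^{**}[\nu_i]<\infty$, the displacement convex functional $E^{**}$ has a
unique gradient flow $\nu_0$ starting at $\nu_i$. This is the meaning we give
to \eqref{eq:limit}. We need its standard characterization, which is recalled
in Appendix~\ref{ap:flows}.

\begin{proposition}\label{prop:limit}
Suppose that $\mu\in AC^2_{loc}$, $\mu(0)=\nu_i$ and
\begin{equation}\label{eq:EDI}
E^{**}[\mu(t)]+\frac12\int_0^t|\nabla E^{**}|(\mu)^2\,ds
+\frac12\int_0^t|\mu'|^2\,ds\le E^{**}[\nu_i]\qquad\forall t\ge0 .
\end{equation}
Then $\mu=\nu_0$, and equality holds in \eqref{eq:EDI}.
\end{proposition}

\section{Statement of the Result}\label{sec:result}

\begin{theorem}\label{thm:conv}
Assume \eqref{eq:H}. Let $\nu_i^\eps,\nu_i\in\mathcal P(\T)$ satisfy
$E^\eps[\nu_i^\eps]<\infty$, $E^{**}[\nu_i]<\infty$ and
\[
\nu_i^\eps\to\nu_i\ \mbox{ in }\W,\qquad
E^\eps[\nu_i^\eps]\to E^{**}[\nu_i]\qquad\mbox{as }\eps\to0^+ .
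\]
Let $\nu^\eps$ be any dissipative curves starting at $\nu_i^\eps$, and let
$\nu_0$ be the gradient flow of $E^{**}$ starting at $\nu_i$. Then, for all
$T>0$ and $t\ge0$,
\begin{gather}
\nu^\eps\to\nu_0\quad\mbox{in }C^0([0,T];\W),\label{eq:c1}\\
\int_0^T\big(\G^\eps(\nu^\eps)-|\nabla E^{**}|(\nu_0)\big)^2\,ds\to0,
\label{eq:c2}\\
E^\eps[\nu^\eps(t)]\to E^{**}[\nu_0(t)].\label{eq:c3}
\end{gather}
\end{theorem}

Theorem~\ref{thm:conv} follows from the slope inequality below. It contains
\cite[Theorem 3.2]{D} and requires no bound on the energies.

\begin{theorem}\label{thm:lscgrad}
Assume \eqref{eq:H}. If $\rho^\eps\in C^1(\T)$ are probability densities and
$\rho^\eps\to\rho_0$ in $\W$ along a sequence $\eps\to0^+$, then
\[
\liminf_{\eps\to0^+}\G^\eps(\rho^\eps)\ge|\nabla E^{**}|(\rho_0).
\]
\end{theorem}

\section{Preliminary to the proof of Theorem~\ref{thm:lscgrad}}\label{sec:osc}

In this section we fix $\eps>0$ and a probability density $\rho\in C^1(\T)$
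with $\G^\eps(\rho)<\infty$. We write $G=G^\eps(\rho)$ and $M=\max\rho$.

By the definition of $\G^\eps$ and the Cauchy-Schwarz inequality,
$G\in H^1(\T)$ and $\|G_x\|_1\le\G^\eps(\rho)$. In particular $G$ is
continuous, so \eqref{eq:G} gives $\rho\rho_x\in C^1(\T)$. Hence $\rho$ is of
class $C^2$ where it is positive, and
\begin{equation}\label{eq:ode}
G=P(\rho)+\frac{\eps^2}{2}\rho_x^2-\eps^2\rho\rho_{xx}
\qquad\mbox{in }\{\rho>0\}.
\end{equation}
A zero $x_0$ of $\rho$ is a minimum point, so $\rho_x(x_0)=0$ and
$\rho\rho_x=o(|x-x_0|)$. Thus \eqref{eq:G} also gives
\begin{equation}\label{eq:vac}
G=P(0)\qquad\mbox{in }\{\rho=0\}.
\end{equation}

\subsection{Uniform $L^\infty$ estimate}

\begin{proposition}\label{prop:infty}
We have $P(M)\le\max_{[0,1]}P+\G^\eps(\rho)$.
\end{proposition}

\begin{proof}
By \eqref{eq:ode} and \eqref{eq:vac}, $G\ge P(M)$ at a maximum point of $\rho$,
and $G\le P(\min\rho)$ at a minimum point. These two values of $G$ differ by at
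most $\G^\eps(\rho)$, and $\min\rho\le1$.
\end{proof}

\subsection{Control of the oscillations of the pressure}

\begin{theorem}\label{thm:osc}
For all $a<b$ and $\delta>0$,
\[
\osc_{[a,b]}P^{**}(\rho)\le\int_{a-\delta}^{b+\delta}|G_x|\,dx
+\frac{4M^2\eps^2}{\delta^2}.
\]
\end{theorem}

The reason is that $\rho$ leaves a contact value $k$ at least as fast as a
parabola for as long as $G$ stays away from $P(k)$.

\begin{lemma}\label{lem:contact}
If $k=\rho(x_0)$ is a contact value and $\delta>0$, then
\[
\eta:=\min_{|x-x_0|\le\delta}|G(x)-P(k)|\le\frac{2M^2\eps^2}{\delta^2}.
\]
\end{lemma}

\begin{proof}
We may assume that $x_0=0$ and $\eta>0$. Then $k>0$ by \eqref{eq:vac}, and
$P(k)-G$ has a constant sign $\sigma\in\{-1,1\}$ on $[-\delta,\delta]$. Put
$u=\sigma(\rho-k)$. Replacing $x$ by $-x$ if necessary, we assume
$u_x(0)\ge0$. If $u_x(0)=0$, then \eqref{eq:ode} gives
$\eps^2k\,u_{xx}(0)=|P(k)-G(0)|>0$. In either case $u_x>0$ immediately to the
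right of $0$. Let $\ell\in(0,\delta]$ be maximal such that $u_x>0$ on
$(0,\ell)$. Zeros of $\rho$ are critical points, so $\rho>0$ on $[0,\ell)$.

Let $R(y)=W(y)-W(k)-W'(k)(y-k)$. Then $R\ge0$, because $k$ is a contact value,
and $yR'(y)-R(y)=P(y)-P(k)$. Therefore \eqref{eq:ode} yields, on $(0,\ell)$,
\[
\left(\frac{\frac{\eps^2}{2}\rho_x^2-R(\rho)}{\rho}\right)_x
=\big(P(k)-G\big)\frac{\rho_x}{\rho^2}
\ \ge\ \eta\,\frac{u_x}{\rho^2}
=\left(\frac{\eta\,u}{k\rho}\right)_x .
\]
We integrate from $0$, where $R(\rho)=u=0$, multiply by $\rho$ and use
$R\ge0$. This gives
\begin{equation}\label{eq:escape}
\frac{\eps^2}{2}u_x^2\ge\frac{\eta}{k}\,u
\end{equation}
on $[0,\ell)$, and by continuity also at $\ell$. Since $u(\ell)>0$, it follows
that $u_x(\ell)>0$, and so $\ell=\delta$ by maximality. Now \eqref{eq:escape}
says that $(\sqrt u)_x\ge\eps^{-1}\sqrt{\eta/(2k)}$ on $(0,\delta)$. Hence
\[
M\ge u(\delta)\ge\frac{\eta\,\delta^2}{2k\eps^2}
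\ge\frac{\eta\,\delta^2}{2M\eps^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
Consider the compact interval $J=\rho([a,b])$. If it contains no contact value,
then $P^{**}$ is constant on $J$ and we are done. Otherwise, let $k_1$ and
$k_2$ be the smallest and the largest contact value in $J$. The nondecreasing
function $P^{**}$ is constant on $[\min J,k_1]$ and on $[k_2,\max J]$, so
\[
\osc_{[a,b]}P^{**}(\rho)=P(k_2)-P(k_1).
\]
By Lemma~\ref{lem:contact}, each $P(k_j)$ is within $2M^2\eps^2/\delta^2$ of a
value that $G$ takes on $[a-\delta,b+\delta]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lscgrad}}\label{sec:lscgrad}

\begin{proof}
We may assume that the lower limit $L$ is finite and, passing to a subsequence,
that it is a limit. By Proposition~\ref{prop:infty} and \eqref{eq:H}, the
$\rho^\eps$ are uniformly bounded, so $\rho^\eps\rightharpoonup\rho_0$ weakly-$*$
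in $L^\infty$. The functions $h^\eps=|G^\eps(\rho^\eps)_x|$ have the form
$\sqrt{\rho^\eps}\,|g^\eps|$ with $\|g^\eps\|_2=\G^\eps(\rho^\eps)$. Along a
further subsequence they converge weakly in $L^2(\T)$ to some $h$.

Set $p=P^{**}(\rho_0)$ and fix $a<b$. Let $(\alpha,\beta)$ be a limit point of
$(\min_{[a,b]}\rho^\eps,\max_{[a,b]}\rho^\eps)$. Then
$\alpha\le\rho_0\le\beta$ almost everywhere in $[a,b]$. Since $P^{**}$ is
continuous and nondecreasing, letting first $\eps\to0$ and then $\delta\to0$ in
Theorem~\ref{thm:osc} gives
\[
\essosc_{[a,b]}\,p\le P^{**}(\beta)-P^{**}(\alpha)\le\int_a^b h\,dx .
\]
As $a$ and $b$ are arbitrary, $|p(y)-p(x)|\le\int_x^yh$ for all Lebesgue points
$x<y$ of $p$. Thus $p\in H^1(\T)$ and $|p_x|\le h$. For $\phi\in C^\infty(\T)$
we conclude that
\[
\Big|\int_\T p\,\phi_x\,dx\Big|\le\int_\T h|\phi|\,dx
=\lim_{\eps\to0}\int_\T\sqrt{\rho^\eps}\,|g^\eps|\,|\phi|\,dx
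\le L\|\phi\|_{L^2(\rho_0)} .
\]
By \eqref{eq:dual}, $|\nabla E^{**}|(\rho_0)\le L$.
\end{proof}

\section{Proof of Theorem~\ref{thm:conv}}\label{sec:conv}

\begin{proof}
This is the argument of \cite{SS,S}. It is enough to show that every sequence
$\eps\to0^+$ has a subsequence along which \eqref{eq:c1}--\eqref{eq:c3} hold.

By \eqref{eq:EDIeps}, the functions $|\nu^{\eps\prime}|$ are bounded in
$L^2(0,\infty)$. So the curves $\nu^\eps$ are uniformly $\frac12$-H\"older with
values in the compact space $\W$. Along a subsequence, $\nu^\eps\to\mu$ locally
uniformly and $|\nu^{\eps\prime}|\rightharpoonup m$ in $L^2(0,\infty)$. Then
$\mu(0)=\nu_i$ and $d_2(\mu(s),\mu(t))\le\int_s^tm$, so $\mu\in AC^2_{loc}$ and
$|\mu'|\le m$. For every $t\ge0$ we have
\begin{equation}\label{eq:three}
\begin{aligned}
\liminf E^\eps[\nu^\eps(t)]&\ge E^{**}[\mu(t)],\\
\liminf\int_0^t\G^\eps(\nu^\eps)^2\,ds&\ge\int_0^t|\nabla E^{**}|(\mu)^2\,ds,\\
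\liminf\int_0^t|\nu^{\eps\prime}|^2\,ds&\ge\int_0^t|\mu'|^2\,ds .
\end{aligned}
\end{equation}
The first line holds because $E^\eps\ge E^{**}$ and $E^{**}$ is lower
semicontinuous. The second follows from Theorem~\ref{thm:lscgrad} at almost
every time and Fatou's lemma, and the third from weak convergence.

Passing to the limit in \eqref{eq:EDIeps}, and using
$E^\eps[\nu_i^\eps]\to E^{**}[\nu_i]$, we see that $\mu$ satisfies
\eqref{eq:EDI}. By Proposition~\ref{prop:limit}, $\mu=\nu_0$, which proves
\eqref{eq:c1}, and \eqref{eq:EDI} is an equality. In view of
\eqref{eq:EDIeps}, each of the three sequences in \eqref{eq:three} must then
converge to its lower bound. The first one gives \eqref{eq:c3}.

Finally, put $f^\eps=\G^\eps(\nu^\eps)$ and $f=|\nabla E^{**}|(\nu_0)$. We have
just shown that $\int_0^T(f^\eps)^2\to\int_0^Tf^2<\infty$.
Theorem~\ref{thm:lscgrad} and Fatou's lemma give
$\liminf\int_0^Tf^\eps f\ge\int_0^Tf^2$. Expanding $(f^\eps-f)^2$ proves
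\eqref{eq:c2}.
\end{proof}

\appendix

\section{Gradient Flows in $\W$}\label{ap:flows}

Nothing in this appendix is new. We include the details because the textbook
statements are usually given in $\R^d$ and for superlinear integrands.

\subsection{General Metric Spaces}

Let $(S,d)$ be a compact metric space, let $F:S\to[0,\infty]$ be lower
semicontinuous, and let $F(u_0)<\infty$. The slope and the relaxed slope of $F$
are
\begin{align*}
|\partial F|(u)&=\limsup_{v\to u}\frac{(F(u)-F(v))^+}{d(u,v)},\\
|\partial^-F|(u)&=\inf\Big\{\liminf_n|\partial F|(u_n):\
u_n\to u,\ \sup_nF(u_n)<\infty\Big\}.
\end{align*}
The minimizing movement scheme with step $\tau$ starts at $u_\tau^0=u_0$ and
chooses $u_\tau^{n+1}$ to minimize $F+d^2(\cdot,u_\tau^n)/(2\tau)$. Its limit
curves are the pointwise limits of the piecewise constant interpolants along
sequences $\tau\to0$. For curves $u\in AC^2_{loc}$ with $u(0)=u_0$, consider
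the inequality
\begin{equation}\label{eq:abstract}
F(u(t))+\frac12\int_0^t\gamma(u)^2\,ds+\frac12\int_0^t|u'|^2\,ds\le F(u_0)
\qquad\forall t\ge0 .
\end{equation}

\begin{theorem}\label{thm:abstract}
\begin{itemize}
\item[(i)] Limit curves exist. Each of them starts at $u_0$, belongs to
$AC^2_{loc}$ and satisfies \eqref{eq:abstract} with $\gamma=|\partial^-F|$.
\item[(ii)] Suppose that for all $w,v_0,v_1\in\{F<\infty\}$ there is a curve
$(v_s)_{s\in[0,1]}$ from $v_0$ to $v_1$ such that
\begin{align*}
F(v_s)&\le(1-s)F(v_0)+sF(v_1),\\
d^2(w,v_s)&\le(1-s)d^2(w,v_0)+s\,d^2(w,v_1)-s(1-s)d^2(v_0,v_1).
\end{align*}
Then exactly one curve satisfies \eqref{eq:abstract} with
$\gamma=|\partial F|$, namely the gradient flow of $F$. Along it equality
holds, and $|\partial F|(u(t))$ is nonincreasing.
\end{itemize}
\end{theorem}

\begin{proof}
For (i) see \cite[Proposition 2.2.3 and Sections 3.2--3.4]{AGS}; the inequality
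is obtained there before any upper gradient property is invoked. In (ii), the
flow exists by \cite[Theorem 4.0.4]{AGS}, and the other assertions are
\cite[Theorems 3.5 and 4.2]{MS}.
\end{proof}

\subsection{Wasserstein metric}

A \emph{quantile} of $\mu\in\mathcal P(\T)$ is a nondecreasing map $X:\R\to\R$,
with $X(m+1)=X(m)+1$, that pushes Lebesgue measure on $[0,1]$ to $\mu$ modulo
$1$. For any fixed quantile $X$ of $\mu$, the distance $d_2(\mu,\omega)$ is the
minimum of $\|X-Y\|_{L^2(0,1)}$ over the quantiles $Y$ of $\omega$
(see \cite{DSS}).

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
We first check that Theorem~\ref{thm:abstract}(ii) applies to $E^{**}$ (compare
\cite{Mc,FV}). Fix a quantile of $w$, take quantiles $X_0,X_1$ of $v_0,v_1$
closest to it, and let $v_s$ have the quantile $(1-s)X_0+sX_1$. The inequality
for $d_2^2$ follows from the corresponding identity in $L^2(0,1)$. The
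inequality for $E^{**}$ follows from the change of variables formula
\[
E^{**}[\mu]=W(0)+\int_0^1\Psi(X')\,dm,\qquad
\Psi(v)=v\big(W^{**}(1/v)-W(0)\big),
\]
because $\Psi$ is convex. Here $X'$ is the pointwise derivative of a quantile of
$\mu$, and $\Psi(0)=W^{**\prime}(\infty)$.

It remains to prove that $|\partial E^{**}|\le|\nabla E^{**}|$. Indeed,
\eqref{eq:EDI} then implies \eqref{eq:abstract}, and equality in
\eqref{eq:abstract} forces equality in \eqref{eq:EDI}.

Let $|\nabla E^{**}|(\rho)<\infty$, put $p=P^{**}(\rho)$, and let $\omega$ be a
smooth positive probability density. The generalized inverse of
$H(x)=\int_0^x\rho$ is a quantile of $\rho$. Let $Y$ be a quantile of $\omega$
closest to it, and put $\Theta=Y\circ H$. Then $\Theta$ is Lipschitz and
nondecreasing, $\Theta-x$ is periodic, $\omega(\Theta)\Theta_x=\rho$, and
$\|\Theta-x\|_{L^2(\rho)}=d_2(\rho,\omega)$. The tangent inequality
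$W^{**}(y)\ge W^{**\prime}(\rho)y-p$ gives
\begin{align*}
E^{**}[\omega]&=\int_0^1W^{**}(\omega(\Theta))\,\Theta_x\,dx
\ge E^{**}[\rho]-\int_0^1p\,(\Theta-x)_x\,dx\\
&\ge E^{**}[\rho]-|\nabla E^{**}|(\rho)\,d_2(\rho,\omega).
\end{align*}
This extends to all $\omega\in\mathcal P(\T)$, since convolution with the heat
kernel does not increase $E^{**}$, by Jensen's inequality. Hence
$|\partial E^{**}|(\rho)\le|\nabla E^{**}|(\rho)$.
\end{proof}

\begin{remark}\label{rem:linear}
In \cite{D}, $E^{**}$ is set equal to $+\infty$ on measures without a density.
Theorem~\ref{thm:conv} holds with that convention too, because $\nu_0(t)$ has a
bounded density for every $t>0$. Indeed, equality in \eqref{eq:EDI} and
\eqref{eq:abstract} shows that $|\nabla E^{**}|(\nu_0(t))$ agrees almost
everywhere with the nonincreasing function $|\partial E^{**}|(\nu_0(t))$. Given
$t_0>0$, Proposition~\ref{prop:infty}, \eqref{eq:c1} and \eqref{eq:c2} then
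bound $\|\nu_0(t)\|_\infty$ uniformly for almost every $t\ge t_0$. By
continuity in $\W$, the bound holds for every $t\ge t_0$.
\end{remark}

\section{The energy inequality for $\G^\eps$}\label{ap:lsc}

Fix $\eps>0$ and write $E=E^\eps$. This functional is lower semicontinuous on
$\W$, since its sublevel sets are bounded in $H^1(\T)$.
Proposition~\ref{prop:exist} follows from Theorem~\ref{thm:abstract}(i) and the
next lemma. The proof uses the heat flow as in Matthes, McCann and Savar\'e
\cite{MMS} and in \cite{LMS}, together with an inequality of the type found in
\cite{LV}. See \cite{KL} for a related dissipation inequality.

\begin{lemma}
If $|\partial^-E|(\rho)<\infty$, then $\rho\in H^2(\T)$ and
$\G^\eps(\rho)\le|\partial^-E|(\rho)$.
\end{lemma}

\begin{proof}
In the first two steps we assume instead that
$E[\rho]+|\partial E|(\rho)<K<\infty$.

\emph{Step 1: $\G^\eps(\rho)\le|\partial E|(\rho)$.} Given
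$\phi\in C^\infty(\T)$ and small $|s|$, let $\rho^s$ be the image of $\rho$
under $x\mapsto x+s\phi(x)$, and put $J=1+s\phi_x$. Then
$d_2(\rho,\rho^s)\le|s|\,\|\phi\|_{L^2(\rho)}$ and
\[
E[\rho^s]=\int_\T\frac{\eps^2}{2J}\,|(\rho/J)_x|^2+J\,W(\rho/J)\,dx .
\]
The derivative at $s=0$ is
\[
-\int_\T\Big(P(\rho)+\frac{3\eps^2}{2}\rho_x^2\Big)\phi_x
+\eps^2\rho\rho_x\phi_{xx}\,dx=-\langle G^\eps(\rho),\phi_x\rangle ,
\]
and the claim follows from \eqref{eq:dual}.

\emph{Step 2: $\|\rho\|_{H^2}$ is bounded in terms of $\eps$, $W$ and $K$.} Now
let $\rho^s$ be the heat flow of $\rho$, and put $A(s)=\|\rho^s_{xx}\|_2$. The
heat flow is continuous in $H^1$ and does not increase $\|\rho\|_\infty$ or
$\|\rho_x\|_2$. Hence, with $C=C(\eps,W,K)$,
\[
-\frac{d}{ds}E[\rho^s]=\eps^2A^2+\int_\T W''(\rho^s)(\rho^s_x)^2\,dx
\ge\eps^2A^2-C .
\]
For smooth positive $f$, integration by parts gives
$\int f_x^4/f^2=3\int f_x^2f_{xx}/f$, and therefore
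$\int f_x^2/f\le\|f_x^2/f\|_2\le3\|f_{xx}\|_2$. The heat flow solves the
continuity equation with velocity $-\rho^s_x/\rho^s$, so its speed in $\W$ is
at most $\sqrt{3A}$. For all small $s>0$ we obtain
\[
\int_0^s(\eps^2A^2-C)\,dr\le E[\rho]-E[\rho^s]\le K\,d_2(\rho,\rho^s)
\le K\int_0^s\sqrt{3A}\,dr .
\]
Thus $\eps^2A^2\le C+K\sqrt{3A}$ along a sequence of times tending to $0$. This
bounds $A$ along that sequence, and hence bounds $\|\rho_{xx}\|_2$.

\emph{Step 3: conclusion.} Let $\rho_n\to\rho$ in $\W$ with bounded energies
and bounded slopes. By Step 2 the sequence is bounded in $H^2$. So
$\rho\in H^2$, $\rho_n\to\rho$ in $C^1$, and $G^\eps(\rho_n)\to G^\eps(\rho)$ in
the sense of distributions. By Step 1 and \eqref{eq:dual},
$\G^\eps(\rho)\le\liminf_n|\partial E|(\rho_n)$. Taking the infimum over such
sequences finishes the proof.
\end{proof}

\end{document}
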